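\documentclass{amsart}

\usepackage{amsfonts}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Gr}{\mathcal{G}}
\newcommand{\Gell}{G_{\mathrm{ell}}}
\newcommand{\WF}{\mathrm{WF}_A}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Scal}{\mathrm{Scal}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}

\title{Hearing the singularities of negatively curved and generic orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that the Laplace spectrum on functions detects the presence of orbifold singularities in two general settings, in all dimensions and for all isotropy types. First, a closed, negatively curved, real analytic orbifold with singular points is not isospectral to any real analytic manifold of nonpositive curvature, or more generally to any real analytic manifold without contractible closed geodesics. The proof uses the \emph{sector heat trace}, the part of the heat trace attached to the $\Z$-sectors. We show that it is determined by the ordinary spectrum and that its decay for large time reveals whether there is a twisted sector. Second, on every closed orbifold with singular points, a generic smooth metric is not isospectral to any manifold at all.
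\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{sec-Intro}

The most basic question about the spectrum of an orbifold is whether it tells us that the orbifold has singular points. The finer structure of the singular set is known to be inaudible. Shams, Stanhope, and Webb found isospectral orbifolds with nonisomorphic isotropy groups \cite{ssw}, and Rossetti, Schueth, and Weilandt found pairs whose largest isotropy groups differ in order \cite{rsw}. Farsi, Proctor, and Seaton separated many of these examples using the $\Gamma$-spectrum, which adjoins to the spectrum of an orbifold the spectra of its twisted sectors \cite{fps}. The $\Z$-spectrum of a connected orbifold detects singular points through the multiplicity of the eigenvalue $0$. Whether the ordinary spectrum does so is recorded as an open problem in \cite{gittins, linmeyer, problems}. Singular orbifolds and manifolds can have arbitrarily close spectra \cite{fpsapprox}.

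There are several partial answers. Dryden, Gordon, Greenwald, and Webb showed that an orbifold with a primary singular stratum of odd codimension is not isospectral to a manifold, and they distinguished locally orientable $2$-orbifolds of nonnegative Euler characteristic from oriented surfaces \cite{dggw}. Richardson and Stanhope identified the orbifolds covered by the first of these results as those that are not locally orientable \cite{richstan}. Sutton proved that a singular orbifold and a manifold with isospectral finite covers cannot be isospectral \cite{sutton}, and Gordon and Rossetti proved the same when the two have a common homogeneous cover \cite{gordros}. Dryden and Strohmaier recovered the cone points of an orientable hyperbolic $2$-orbifold from its spectrum, within the class of such orbifolds \cite{drystroh}. Assuming Schanuel's conjecture, Linowitz and Meyer treated length-commensurable locally symmetric spaces associated to simple Lie groups \cite{linmeyer}. Gittins, Gordon, Khalile, Membrillo Solis, Sandoval, and Stanhope detected singular sets of codimension at most three by using the spectrum on $1$-forms as well \cite{gittins}. The obstacle in the general case is that a stratum of even codimension contributes to the same powers of $t$ in the heat expansion as the curvature does. Unless the two spaces are assumed to have related geometry, one contribution may conceal the other.

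Here we give two ways around this obstacle. Both use only the spectrum on functions, and neither restricts the dimension, the codimension of the singular set, or the isotropy groups. Our main result, Theorem~\ref{thm-Main}, is that \emph{a negatively curved, real analytic orbifold with singular points is not isospectral to any real analytic manifold without contractible closed geodesics}. In particular, singular points can be heard among real analytic orbifolds of negative curvature. Our second result, Theorem~\ref{thm-Generic}, has no curvature or analyticity hypothesis on either space: \emph{on every orbifold with singular points, a generic smooth metric is not isospectral to any manifold}. These theorems do not cover all smooth metrics, even in negative curvature.

The first result comes from looking at large rather than small times. The heat trace of a good orbifold is a sum over the conjugacy classes of its fundamental group, and we call the sum over the classes that index the $\Z$-sectors the \emph{sector heat trace}. For the analytic metrics in question, we recover it from the ordinary spectrum by continuing the wave trace analytically from a neighborhood of time zero. A continuation argument of this kind was used by Eskin, Ralston, and Trubowitz for periodic potentials \cite{ert}. We then show that the Laplace transform of the sector heat trace diverges at its critical exponent for a singular orbifold of negative curvature, while it converges for any manifold whose critical exponent is positive. For the second result, we show that the heat invariants of every manifold satisfy an infinite system of inequalities, and that a very small perturbation near one singular point destroys these inequalities.

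All orbifolds whose spectra we consider are effective, connected, and closed, and have dimension $n \geq 2$. The same conventions apply to manifolds. We call an orbifold \emph{singular} if its singular set is nonempty. Negative or nonpositive curvature always refers to sectional curvature.

Section~\ref{sec-Background} sets up notation, defines the sector heat trace, and recalls the properties of the heat invariants that we need. In Section~\ref{sec-Analytic}, we prove that the sector heat trace is a spectral invariant. Section~\ref{sec-Negative} studies its decay and contains the proof of the main theorem. Generic metrics are treated in Section~\ref{sec-Generic}, which is independent of Sections~\ref{sec-Analytic} and \ref{sec-Negative}.

\section{Background and definitions}
\label{sec-Background}

Let $O$ be a Riemannian orbifold of dimension $n$, and let $\Delta$ be its nonnegative Laplacian on functions, with eigenvalues $0 = \lambda_0 < \lambda_1 \leq \lambda_2 \leq \cdots$. Orbifolds with the same eigenvalues, counted with multiplicity, are \emph{isospectral}; they necessarily have the same dimension. We refer to \cite{dggw, fps} for further background. The letters $C$ and $c$, without subscripts, denote positive constants that may change from line to line.

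\subsection{$\Z$-Sectors of a good orbifold}
\label{subsec-Sectors}

An orbifold $O$ is \emph{good} if $O = G\backslash X$, where $X$ is a complete, simply connected Riemannian manifold and $G$ is a discrete cocompact group of isometries of $X$. We fix a bounded measurable fundamental domain $D$ for $G$, and we write $X^\gamma$ and $C_G(\gamma)$ for the fixed point set and centralizer of $\gamma \in G$. Let $\Gell$ be the set of elements with a fixed point, including the identity. Then $O$ is a manifold exactly when $\Gell = \{1\}$.

Only finitely many elements of $G$ move some point of $\overline{D}$ by a distance at most $1$. It follows that $\Gell$ is a finite union of conjugacy classes of elements of finite order, and that $C_G(\gamma)\backslash X^\gamma$ is compact for each $\gamma\in\Gell$. The components of these quotients, with one $\gamma$ taken from each conjugacy class $(\gamma)$, are the \emph{$\Z$-sectors} of $O$; see \cite{fps}. Those with $\gamma \neq 1$ are called \emph{twisted}. It also follows that there is an $\ell > 0$ such that
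\begin{equation}
\label{eq-Displacement}
    d(x,\gamma x) \geq \ell \qquad \text{for all } x \in X \text{ and } \gamma \notin \Gell .
\end{equation}

\begin{definition}
\label{def-Admissible}
A Riemannian orbifold is \emph{admissible} if it is good, its charts and metric are real analytic, and its universal cover contains no nonconstant closed geodesic.
\end{definition}

An analytic manifold is admissible exactly when it has no nonconstant contractible closed geodesic. This holds, for instance, if it has no conjugate points. A nonpositively curved orbifold is good and is covered by a Cartan--Hadamard manifold \cite[Chapter III.$\mathcal{G}$]{bh}, so it is admissible whenever it is analytic.

\subsection{Sector heat trace of a good orbifold}
\label{subsec-SectorTrace}

Let $p_t(x,y)$ be the heat kernel of $X$, and let $\lambda_X \geq 0$ be the bottom of the spectrum of $\Delta$ on $L^2(X)$. The heat trace of $O$ is
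\[
    \sum_{j=0}^\infty e^{-\lambda_j t} = \int_D \sum_{\gamma\in G} p_t(x,\gamma x)\, dx .
\]
We keep only the terms that correspond to sectors.

\begin{definition}
\label{def-SectorTrace}
The \emph{sector heat trace} of a good orbifold $O$ is
\[
    H_O(t) = \int_D \sum_{\gamma\in \Gell} p_t(x,\gamma x)\, dx .
\]
We set
\[
    I_O(\lambda) = \int_1^\infty e^{\lambda t} H_O(t)\, dt \in (0,\infty],
    \qquad
    \sigma(O) = \sup\{\lambda : I_O(\lambda) < \infty\},
\]
and call $\sigma(O)$ the \emph{critical exponent} of $H_O$.
\end{definition}

If $D_\gamma$ is a fundamental domain for the action of $C_G(\gamma)$ on $X$, then unfolding the integral gives
\begin{equation}
\label{eq-Unfold}
    H_O(t) = \sum_{(\gamma)\subseteq \Gell} H_\gamma(t),
    \qquad
    H_\gamma(t) = \int_{D_\gamma} p_t(x,\gamma x)\, dx .
\end{equation}
Note that $H_O$ is not the $\Z$-heat trace of \cite{fps}, which is formed from the intrinsic Laplacians of the sectors. The following computation is the model for our main theorem.

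\begin{example}
\label{ex-H3}
Let $O$ be an orientable hyperbolic $3$-orbifold. Then
\[
    p_t(x,y) = (4\pi t)^{-3/2}\frac{s}{\sinh s}\, e^{-t - s^2/4t},
    \qquad s = d(x,y).
\]
A rotation $\gamma$ through the angle $\theta$ moves a point at distance $r$ from its axis by the distance $s$ given by $\cosh s = 1 + 2\sin^2(\theta/2)\sinh^2 r$. In cylindrical coordinates, one finds that the integral of $p_t(x,\gamma x)$ per unit length of the axis is $(4\pi t)^{-1/2}e^{-t}/(4\sin^2(\theta/2))$. Hence
\[
    H_O(t) = \vol(O)\,(4\pi t)^{-3/2}(1 + \beta t)\, e^{-t},
\]
where $\beta > 0$ if $O$ is singular and $\beta = 0$ otherwise. Thus the twisted sectors give a lower order correction as $t\to 0^+$, but the leading term as $t\to\infty$. We have $\sigma(O) = 1$, and $I_O(1) = \infty$ if and only if $O$ is singular.
\end{example}

\subsection{Heat invariants}
\label{subsec-HeatInv}

For any orbifold $(O,g)$, good or not, there is an asymptotic expansion
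\begin{equation}
\label{eq-HeatExp}
    \sum_{j=0}^\infty e^{-\lambda_j t} \sim (4\pi t)^{-n/2}\sum_{j=0}^\infty c_j(g)\, t^{j/2}
    \qquad (t\to 0^+).
\end{equation}
We recall the local description of its coefficients from \cite{donnelly} and \cite[Section 4]{dggw}. To an isometry $\gamma$ of finite order of a Riemannian manifold $(V,g)$ are associated natural densities $b_j(\gamma,g)$ on $V^\gamma$. They depend smoothly on a finite jet of $g$ and satisfy
\begin{equation}
\label{eq-Scaling}
    b_j(\gamma, a^2 g) = a^{n-j}\, b_j(\gamma,g) \qquad \text{for constant } a > 0.
\end{equation}
On a component of $V^\gamma$ of codimension $q$, we have $b_q > 0$, and $b_j = 0$ unless $j - q$ is even and nonnegative. If $V$ is closed, then $\Tr(\gamma e^{-t\Delta})$ has an expansion of the form \eqref{eq-HeatExp} with coefficients $\int_{V^\gamma} b_j(\gamma,g)$. For an orbifold, $c_j(g)$ is obtained from the expressions
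\[
    \frac{1}{|G_x|}\sum_{\gamma\in G_x}\int_{V_x^\gamma} b_j(\gamma,g)
\]
in charts $\{V_x, G_x, \pi_x\}$ by means of a partition of unity. In particular, each $c_j$ is continuous in the $C^\infty$ topology, and for a manifold $c_j = 0$ when $j$ is odd.

\section{The sector heat trace and isospectrality}
\label{sec-Analytic}

The heat trace and the sector heat trace have the same asymptotic expansion as $t\to 0^+$. In this section, we show that for admissible orbifolds the first determines the second for all $t$. We use the following standard facts about the analytic wave front set $\WF$; see \cite[Sections 8.4--8.6]{hormbook} and, for propagation, \cite{hormander}. The last of them reduces to its Euclidean version by an analytic embedding of $Z_0$.

\begin{theorem}[\cite{hormander}, \cite{hormbook}]
\label{thm-WF}
Let $u$ be a distribution on a real analytic manifold $Z$.
\begin{enumerate}
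\item[(i)] Let $P$ be a differential operator with analytic coefficients and real principal symbol $p$. Then $p = 0$ on $\WF(u)\smallsetminus\WF(Pu)$. A null bicharacteristic segment that avoids $\WF(Pu)$, and along which the fiber derivative of $p$ is nonzero, is either contained in $\WF(u)$ or disjoint from it.
\item[(ii)] If $F\colon Z^\prime\to Z$ is analytic and no covector in $\WF(u)$ pulls back to zero, then $F^\ast u$ is defined and $\WF(F^\ast u)\subseteq F^\ast\WF(u)$.
\item[(iii)] Suppose $Z = J\times Z_0$, where $J$ is an open interval with coordinate $t$ and $Z_0$ is closed. If $\WF(u)$ contains no multiple of $dt$, then the integral of $u$ over $Z_0$ against an analytic density is an analytic function on $J$.
\end{enumerate}
\end{theorem}

\begin{theorem}
\label{thm-Audible}
If $O$ and $O^\prime$ are isospectral admissible orbifolds, then $H_O(t) = H_{O^\prime}(t)$ for all $t > 0$.
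\end{theorem}

\begin{proof}
Let $O = G\backslash X$. For $f\in C_c^\infty(\R)$, let $K_f(x,y)$ be the kernel of the operator $\int f(t)\cos(t\sqrt{\Delta})\,dt$ on $X$. It is smooth, symmetric, and $G$-invariant. If $f$ is supported in $[-T,T]$, then $K_f(x,y) = 0$ for $d(x,y) > T$ by finite propagation speed. We may therefore define an even distribution $W_O$ on $\R$ by
\[
    W_O(f) = \int_D \sum_{\gamma\in\Gell} K_f(\gamma y, y)\, dy .
\]
Summing over all of $G$ instead would give the wave trace $\sum_j\cos(t\sqrt{\lambda_j})$. By \eqref{eq-Displacement}, $W_O$ agrees with the wave trace on $(-\ell,\ell)$. Hence $W_O = W_{O^\prime}$ near $t = 0$.

We claim that $W_O$ is analytic on $(0,\infty)$. Let $E(t,x,y)$ be the kernel of $\sin(t\sqrt\Delta)/\sqrt\Delta$ for $t \geq 0$, extended by zero to $t < 0$. Then
\[
    (\partial_t^2 + \Delta_x)E = (\partial_t^2 + \Delta_y)E = \delta(t)\,\delta(x,y),
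\]
and the analytic wave front set of the right side is conormal to $\{t = 0,\ x = y\}$. Suppose that $(t,x,y;\tau,\xi,\eta)\in\WF(E)$ with $t > 0$. Theorem~\ref{thm-WF}(i) gives $\tau^2 = |\xi|^2 = |\eta|^2$, and so all three are nonzero. Follow the bicharacteristic of $\partial_t^2 + \Delta_x$ through this point in the direction of decreasing $t$. It fixes $\tau$, $y$, and $\eta$, and it moves $(x,\xi)$ along a geodesic at unit speed. Since $E = 0$ for $t < 0$, it must meet the conormal bundle above at $t = 0$. Identifying vectors with covectors, we obtain a unit speed geodesic $\alpha$ and a real number $a\neq 0$ such that
\begin{equation}
\label{eq-WFRelation}
    \alpha(0) = y,\qquad \alpha(t) = x,\qquad \xi = a\,\dot\alpha(t),\qquad \eta = -a\,\dot\alpha(0).
\end{equation}

For $t > 0$, the kernel of $\cos(t\sqrt\Delta)$ is $\partial_t E$. As $\tau\neq 0$, Theorem~\ref{thm-WF}(ii) allows us to form $U_\gamma(t,y) = \partial_t E(t,\gamma y,y)$ on $(0,\infty)\times X$. Every covector in $\WF(U_\gamma)$ has the form $(\tau,\gamma^\ast\xi + \eta)$, where \eqref{eq-WFRelation} holds with $x = \gamma y$. If $\gamma^\ast\xi + \eta = 0$, then $d\gamma(\dot\alpha(0)) = \dot\alpha(t)$, and hence $\gamma\alpha(s) = \alpha(s+t)$ for all $s$. When $\gamma$ has finite order, this makes $\alpha$ a closed geodesic in $X$, contrary to admissibility.

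Thus the locally finite sum $U = \sum_{\gamma\in\Gell}U_\gamma$ is a $G$-invariant distribution whose analytic wave front set contains no multiple of $dt$. The same is true of its pullback to $(0,\infty)\times\mathrm{Fr}(X)$, where $\mathrm{Fr}(X)$ is the orthonormal frame bundle. The group $G$ acts freely on $\mathrm{Fr}(X)$, and the quotient is a closed analytic manifold. Up to a constant factor, the integral of $U$ over this quotient is $W_O$. The claim now follows from Theorem~\ref{thm-WF}(iii).

The claim applies equally to $O^\prime$. So $W_O - W_{O^\prime}$ is even, vanishes near $0$, and is analytic on $(0,\infty)$, and it therefore vanishes identically.

It remains to recover $H_O$ from $W_O$. Fix $s > 0$, choose $\theta\in C_c^\infty(-1,1)$ whose integer translates sum to $1$, and put
\[
    f_k(t) = \theta(t-k)\,(4\pi s)^{-1/2}e^{-t^2/4s}.
\]
Then $p_s = \sum_{k\in\Z}K_{f_k}$. Since $G$ is cocompact, elliptic estimates and the Sobolev inequality bound $\sup|K_{f_k}|$ by a fixed $C^N$ norm of $f_k$, and hence by $Ce^{-ck^2}$. At most $Ce^{C|k|}$ elements of $G$ move some point of $D$ by a distance at most $|k|+1$. We may therefore interchange the sums and the integral to obtain $H_O(s) = \sum_k W_O(f_k)$. The same formula holds for $O^\prime$.
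\end{proof}

\begin{remark}
The proof requires only that the wave traces of $O$ and $O^\prime$ agree on some neighborhood of $t = 0$. The same is then true of Theorem~\ref{thm-Main} below.
\end{remark}

\section{Negatively curved orbifolds and their sector heat traces}
\label{sec-Negative}

We now extend the conclusion of Example~\ref{ex-H3} to variable curvature and to all dimensions. Metrics need only be smooth until Theorem~\ref{thm-Main}.

Let $O = G\backslash X$ be good. For $0\leq\lambda\leq\lambda_X$, we use the Green's function and its truncation
\[
    \Gr_\lambda(x,y) = \int_0^\infty e^{\lambda t}p_t(x,y)\,dt,
    \qquad
    R_\lambda(x,y) = \int_1^\infty e^{\lambda t}p_t(x,y)\,dt .
\]
Both are symmetric and $G$-invariant. The Ricci curvature of $X$ is bounded below, so the parabolic Harnack inequality \cite{liyau} gives $p_t(x,y)\leq C_r\, p_{t+1}(x^\prime,y)$ for $t\geq 1$ and $d(x,x^\prime)\leq r$. Therefore
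\begin{equation}
\label{eq-Harnack}
    R_\lambda(x,y)\leq C_r\, R_\lambda(x^\prime,y) \qquad\text{if } d(x,x^\prime)\leq r .
\end{equation}
Since $R_\lambda(x,y)^2\leq R_\lambda(x,x)R_\lambda(y,y)$ and $G$ is cocompact, $R_\lambda$ is either bounded or identically infinite. The semigroup property gives
\begin{equation}
\label{eq-Square}
    \int_X R_\lambda(x,y)^2\,dy = \int_2^\infty (t-2)\,e^{\lambda t}p_t(x,x)\,dt .
\end{equation}

Let $\nu$ be the positive measure on $[0,\infty)$ obtained by integrating over $D$ the diagonal values of the kernels of the spectral projections of $\sqrt{\Delta-\lambda_X}$. The term of \eqref{eq-Unfold} with $\gamma = 1$ is then
\begin{equation}
\label{eq-Nu}
    H_1(t) = e^{-\lambda_X t}\int e^{-tr^2}\,d\nu(r).
\end{equation}
A nonzero $G$-invariant projection has positive trace over $D$, so $0$ belongs to the support of $\nu$. Hence $\int_1^\infty e^{\lambda t}H_1(t)\,dt$ is finite for $\lambda < \lambda_X$ and infinite for $\lambda > \lambda_X$. In particular, $\sigma(O)\leq\lambda_X$, and $R_\lambda$ is bounded for $\lambda < \lambda_X$. Since $H_1(t) = O(t^{-n/2})$ as $t\to 0^+$, we also have $\nu([0,r]) = O(r^n)$ as $r\to\infty$.

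\subsection{Convergence for manifolds}
\label{subsec-Manifolds}

The first step requires no curvature assumption. Results of this type go back to Guivarc'h; compare \cite[Lemma 2.1]{ledlim}. We use the following fact from \cite[Section 2]{sullivan}. If $X$ is noncompact and $\Gr_{\lambda_X}\equiv\infty$, then the equation $\Delta h = \lambda_X h$ has a positive solution, and this solution is unique up to a constant factor.

\begin{proposition}
\label{prop-Manifold}
Let $M = G\backslash X$ be a closed manifold. Then $\sigma(M) = \lambda_X$. If $\sigma(M) > 0$, then $I_M(\sigma(M)) < \infty$.
\end{proposition}

\begin{proof}
The first assertion holds because $H_M = H_1$. Suppose that $\lambda_X > 0$ and $I_M(\lambda_X) = \infty$. Then $X$ is noncompact and $R_{\lambda_X}\equiv\infty$, so there is a solution $h$ as above. By uniqueness, each element of $G$ multiplies $h$ by a constant. Hence the operator
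\[
    L = h^{-1}(\Delta-\lambda_X)h = \Delta - 2\nabla\log h\cdot\nabla
\]
descends to $M$. Its formal adjoint $h(\Delta-\lambda_X)h^{-1}$ annihilates a positive function $v$ on $M$, namely the invariant density of the diffusion generated by $-L$. Lifting $v$ to $X$, we see that $v/h$ is another positive solution, so $v$ is a constant multiple of $h^2$. Thus $h$ is $G$-invariant. Integrating $\Delta h = \lambda_X h$ over $M$ gives $\lambda_X = 0$, a contradiction.
\end{proof}

\subsection{The Green's function at the bottom of the spectrum}
\label{subsec-Green}

Assume from now on that $O$ is negatively curved. Then $X$ is a Cartan--Hadamard manifold with bounded curvature at most $-a^2 < 0$, and $\lambda_X\geq (n-1)^2a^2/4 > 0$ by \cite{mckean}.

We need to know that $R_{\lambda_X}(\cdot,o)$ is not square integrable. When $X$ covers a closed manifold, this follows from the local limit theorem of Ledrappier and Lim \cite{ledlim}; see also \cite{gouezel} for random walks. We do not assume that $G$ has a torsion-free subgroup of finite index, so we give a direct proof. It rests on a continuous form of the Haagerup inequality for hyperbolic groups, due to Jolissaint \cite{jolissaint} and de la Harpe \cite{harpe}. Such inequalities were used to bound heat kernels from below in \cite{cps}. We include the usual argument because the exponent matters here.

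For a measurable kernel $k(x,y)$ that is invariant under the diagonal action of $G$, set $\|k\|_\ast^2 = \int_D\int_X|k(x,y)|^2\,dy\,dx$.

\begin{lemma}
\label{lem-Haagerup}
If $k(x,y) = 0$ for $d(x,y) > L$, then the operator $T$ on $L^2(X)$ with kernel $k$ satisfies $\|T\|\leq C(1+L)^{3/2}\|k\|_\ast$, where $C$ depends only on $O$.
\end{lemma}

\begin{proof}
First let $k$ be supported where $m\leq d(x,y) < m+1$. Fix $o\in X$, and let $S_i = \{x : i\leq d(o,x) < i+1\}$. Triangles in $X$ are uniformly thin and $G$ is cocompact. Hence there is a $\delta$ such that, for every geodesic triangle, some point of the orbit $Go$ lies within $\delta$ of all three sides.

Fix $i$ and $j$, and put $s = (i+j-m)/2$. For $z\in Go$, let $P_z$ be the set of $(x,y)\in S_i\times S_j$ such that $m\leq d(x,y) < m+1$ and $z$ is within $\delta$ of all three sides of the triangle $oxy$. Let $A_z$ and $B_z$ be the projections of $P_z$ to the two factors. If $(x,y)\in P_z$, then
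\[
    |d(o,z) - s|\leq C, \qquad |d(x,z) - (i-s)|\leq C .
\]
The first inequality locates $z$ along $[o,x]$ and along $[o,y]$ up to a bounded error. Thus each point of $X$ belongs to at most $C$ of the sets $A_z$ and to at most $C$ of the sets $B_z$. The second inequality locates $z$ along $[x,y]$. So if $h\in G$ and both $(x,y)$ and $(hx,hy)$ lie in $P_z$, then $d(z,h^{-1}z)\leq C$. The number of such $h$ is bounded, and hence $\|k\|_{L^2(P_z)}\leq C\|k\|_\ast$. Two applications of the Cauchy--Schwarz inequality now give
\begin{align*}
    \int_{S_i}\int_{S_j}|k(x,y)\varphi(x)\psi(y)|\,dy\,dx
    &\leq C\|k\|_\ast\sum_z\|\varphi\|_{L^2(A_z)}\|\psi\|_{L^2(B_z)} \\
    &\leq C\|k\|_\ast\|\varphi\|_{L^2(S_i)}\|\psi\|_{L^2(S_j)} .
\end{align*}
The left side vanishes unless $|i-j|\leq m+1$. Summing over $i$ and $j$, we obtain $\|T\|\leq C(m+1)\|k\|_\ast$.

In general, write $k = \sum_{0\leq m\leq L}k_m$ with each $k_m$ supported as above. Then $\|k\|_\ast^2 = \sum_m\|k_m\|_\ast^2$, and so
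\[
    \|T\|\leq C\sum_{0\leq m\leq L}(m+1)\|k_m\|_\ast\leq C(1+L)^{3/2}\|k\|_\ast . \qedhere
\]
\end{proof}

\begin{lemma}
\label{lem-NotL2}
For every $o\in X$, we have $\int_X R_{\lambda_X}(x,o)^2\,dx = \infty$.
\end{lemma}

\begin{proof}
Suppose not. Then $\|R_{\lambda_X}\|_\ast < \infty$ by \eqref{eq-Harnack}. By \eqref{eq-Square} and \eqref{eq-Nu}, this says that $\int r^{-4}e^{-2r^2}\,d\nu(r) < \infty$. Together with the growth bound on $\nu$, we get
\[
    \int r^{-4}(1+r)^{-n}\,d\nu(r) < \infty .
\]
Choose an even Schwartz function $f$ with $f(0) = 1$ whose Fourier transform is supported in $[-1,1]$. For $L\geq 1$, let $k_L$ be the kernel of $T_L = f(L\sqrt{\Delta-\lambda_X})$. Since $\lambda_X$ is in the spectrum of $\Delta$, we have $\|T_L\|\geq 1$. Finite propagation speed for $\partial_t^2+\Delta-\lambda_X$ shows that $k_L(x,y) = 0$ for $d(x,y) > L$. Finally, $|f(Lr)|^2\leq C(Lr)^{-4}(1+r)^{-n}$, so that
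\[
    \|k_L\|_\ast^2 = \int|f(Lr)|^2\,d\nu(r)\leq CL^{-4}.
\]
Lemma~\ref{lem-Haagerup} gives $1\leq CL^{3/2}L^{-2}$, which is false for large $L$.
\end{proof}

\subsection{Divergence for singular orbifolds}
\label{subsec-Divergence}

If $\gamma\neq 1$ fixes $o$ and $x$ lies in a direction normal to $X^\gamma$ at $o$, then the geodesic from $x$ to $\gamma x$ passes near $o$. This will let us compare $R_\lambda(x,\gamma x)$ with $R_\lambda(x,o)^2$. The upper bound uses Ancona's inequality.

\begin{theorem}[\cite{ancona}]
\label{thm-Ancona}
Let $X$ be a Cartan--Hadamard manifold of pinched negative curvature, and let $0\leq\lambda < \lambda_X$. There is a constant $C$ such that
\[
    \Gr_\lambda(x,y)\leq C\,\Gr_\lambda(x,w)\,\Gr_\lambda(w,y)
\]
whenever $w$ lies on the segment $[x,y]$ at distance at least $1$ from both endpoints.
\end{theorem}

The lower bound is a standard consequence of the maximum principle. We need it at $\lambda = \lambda_X$.

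\begin{lemma}
\label{lem-Lower}
Suppose $R = R_{\lambda_X}$ is bounded, and fix $o\in X$. There is a $c > 0$ such that $R(x,y)\geq c\,R(x,o)R(o,y)$ for all $x,y\in X$.
\end{lemma}

\begin{proof}
For $\lambda < \lambda_X$, we have $(\Delta-\lambda)R_\lambda(\cdot,y) = e^{\lambda}p_1(\cdot,y)$. Letting $\lambda\uparrow\lambda_X$, we see that $R(\cdot,y)$ is a smooth positive supersolution for $\Delta-\lambda_X$.

Let $B$ be the closed unit ball about $o$, and let $V\supset B$ be a bounded domain with smooth boundary. The first Dirichlet eigenvalue of $V$ exceeds $\lambda_X$. Hence $\Delta-\lambda_X$ satisfies the maximum principle on $V\smallsetminus B$ and has a Dirichlet Green's function $\Gr^V\leq\Gr_{\lambda_X}$ on $V$. The function $\Gr_{\lambda_X}(\cdot,o)$ is bounded on $\partial B$. By \eqref{eq-Harnack}, there is thus a $c > 0$, independent of $V$ and $y$, such that
\[
    R(x,y)\geq c\,\Gr^V(x,o)R(o,y)
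\]
for $x\in\partial B$. The inequality also holds on $\partial V$, and hence on $V\smallsetminus B$. As $V$ exhausts $X$, the function $\Gr^V$ increases to $\Gr_{\lambda_X}\geq R$. This proves the lemma for $x\notin B$. For $x\in B$, it follows from \eqref{eq-Harnack} and the boundedness of $R$.
\end{proof}

\begin{theorem}
\label{thm-Criterion}
Let $O = G\backslash X$ be a closed, negatively curved orbifold. Then $\sigma(O) = \lambda_X > 0$, and $O$ is singular if and only if $I_O(\sigma(O)) = \infty$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop-Manifold}, we may assume that $O$ is singular. For $\gamma\in\Gell$, set
\[
    I_\gamma(\lambda) = \int_1^\infty e^{\lambda t}H_\gamma(t)\,dt = \int_{D_\gamma}R_\lambda(x,\gamma x)\,dx .
\]
Fix $\gamma\neq 1$ in $\Gell$. As the sum in \eqref{eq-Unfold} is finite, it suffices to show that $I_\gamma(\lambda) < \infty$ for $0\leq\lambda < \lambda_X$, and that $I_1(\lambda_X) + I_\gamma(\lambda_X) = \infty$.

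The set $Y = X^\gamma$ is a complete, connected, totally geodesic submanifold of $X$, and $Y\neq X$. Let $\pi\colon X\to Y$ be the nearest point projection. Fix $o\in Y$, and let
\[
    \Omega = \{x\in X : d(o,\pi(x))\leq r\}.
\]
Here $r$ is chosen so large that $\cosh(ar)\geq 2$ and the $C_G(\gamma)$-translates of $B(o,r)$ cover $Y$. This is possible because the sector $C_G(\gamma)\backslash Y$ is compact. Since $\pi$ commutes with $C_G(\gamma)$, every orbit of $C_G(\gamma)$ meets $\Omega$ at least once and at most a bounded number of times. Therefore
\begin{equation}
\label{eq-Omega}
    c\int_\Omega R_\lambda(x,\gamma x)\,dx\leq I_\gamma(\lambda)\leq\int_\Omega R_\lambda(x,\gamma x)\,dx .
\end{equation}

First let $\lambda < \lambda_X$, and let $m$ be the order of $\gamma$. On the normal spaces of $Y$, the eigenvalues of $d\gamma$ are $m$th roots of unity other than $1$. So for $x\in\Omega\smallsetminus Y$, the segments from $\pi(x)$ to $x$ and to $\gamma x$ meet at an angle of at least $2\pi/m$. By comparison with the plane of curvature $-a^2$, the segment $[x,\gamma x]$ contains a point $w$ at bounded distance from $\pi(x)$, and hence from $o$. When $d(x,o) = d(\gamma x,o)$ is large, Theorem~\ref{thm-Ancona} and the elliptic Harnack inequality give
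\[
    R_\lambda(x,\gamma x)\leq C\,\Gr_\lambda(x,w)\,\Gr_\lambda(w,\gamma x)
    \leq C\,\Gr_\lambda(x,o)\,\Gr_\lambda(o,\gamma x) = C\,\Gr_\lambda(x,o)^2 .
\]
Outside a bounded set, the Harnack inequality also bounds $\Gr_\lambda(\cdot,o)$ by a multiple of $(\Delta-\lambda)^{-1}\mathbf{1}_{B(o,1)}$, which lies in $L^2(X)$. Since $R_\lambda$ is bounded, \eqref{eq-Omega} shows that $I_\gamma(\lambda) < \infty$.

Now let $R = R_{\lambda_X}$. If $R\equiv\infty$, then $I_1(\lambda_X) = \infty$, so we may assume that $R$ is bounded. Lemma~\ref{lem-Lower} and \eqref{eq-Omega} give
\begin{equation}
\label{eq-LowerOmega}
    I_\gamma(\lambda_X)\geq c\int_\Omega R(x,o)R(o,\gamma x)\,dx = c\int_\Omega R(x,o)^2\,dx .
\end{equation}

We claim that finitely many $G$-translates of $\Omega$ cover all of $X$ except a bounded set. If $Y$ is a point, then $\Omega = X$. Otherwise, let $U$ be the set of points of $X\cup\partial X$, other than $o$, whose direction from $o$ makes an angle greater than $\pi/4$ with $T_oY$. It is open in the cone topology and meets the ideal boundary $\partial X$. Suppose $x\in U\cap X$ and $\pi(x)\neq o$. The triangle with vertices $o$, $\pi(x)$, and $x$ has a right angle at $\pi(x)$ and an angle greater than $\pi/4$ at $o$. Its comparison triangle in curvature $-a^2$ therefore has corresponding angles $\theta_1\in[\pi/2,3\pi/4)$ and $\theta_2\in(\pi/4,\pi/2)$. If $\theta_3$ is the third angle, then the hyperbolic law of cosines gives
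\[
    \cosh\big(a\,d(o,\pi(x))\big) = \frac{\cos\theta_3+\cos\theta_1\cos\theta_2}{\sin\theta_1\sin\theta_2}\leq 2 .
\]
Thus $U\cap X\subseteq\Omega$. The cocompact group $G$ acts minimally on $\partial X$, so finitely many translates $h_1U,\ldots,h_NU$ cover $\partial X$. The complement of their union is a compact subset of $X$, which proves the claim.

By $G$-invariance and \eqref{eq-Harnack},
\[
    \int_{h_i\Omega}R(x,o)^2\,dx = \int_\Omega R(x,h_i^{-1}o)^2\,dx\leq C\int_\Omega R(x,o)^2\,dx .
\]
Lemma~\ref{lem-NotL2} now forces $\int_\Omega R(x,o)^2\,dx = \infty$. Hence $I_\gamma(\lambda_X) = \infty$ by \eqref{eq-LowerOmega}.
\end{proof}

We can now prove our main result.

\begin{theorem}
\label{thm-Main}
Let $O$ be a closed, real analytic Riemannian orbifold of negative curvature with nonempty singular set. Then $O$ is not isospectral to any closed, real analytic Riemannian manifold without contractible closed geodesics. In particular, it is not isospectral to any closed, real analytic manifold that has nonpositive curvature or has no conjugate points.
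\end{theorem}

\begin{proof}
Suppose that $O$ is isospectral to such a manifold $M$. Both are admissible, so $H_O = H_M$ by Theorem~\ref{thm-Audible}. By Theorem~\ref{thm-Criterion}, we have $\sigma(M) = \sigma(O) > 0$ and $I_M(\sigma(M)) = I_O(\sigma(O)) = \infty$. This contradicts Proposition~\ref{prop-Manifold}.
\end{proof}

\begin{remark}
Locally symmetric metrics are analytic. Hence a singular compact quotient of a real, complex, quaternionic, or octonionic hyperbolic space is not isospectral to any nonpositively curved locally symmetric manifold, whatever its rank. For orbifolds of rank one, this gives the conclusion of \cite{linmeyer} without Schanuel's conjecture or any assumption on lengths.
\end{remark}

The next example shows that the sector heat trace no longer detects singular points if the orbifold is only assumed to be nonpositively curved.

\begin{example}
\label{ex-Nonpositive}
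Let $O_3$ be a singular orientable hyperbolic $3$-orbifold, with $\beta > 0$ as in Example~\ref{ex-H3}. Let $M_d(\kappa)$ denote a closed $d$-manifold of constant curvature $-\kappa$. Per unit volume, the sector heat traces of $M_3(\kappa)$ and $M_5(\kappa)$ are
\[
    (4\pi t)^{-3/2}e^{-\kappa t}
    \qquad\text{and}\qquad
    (4\pi t)^{-5/2}\left(1+\tfrac{2}{3}\kappa t\right)e^{-4\kappa t}.
\]
The sector heat trace is multiplicative under products. Thus the singular orbifold and the manifold
\[
    O = O_3\times M_3(3\beta)\times M_3(3\beta),
    \qquad
    M = M_5(3\beta/2)\times M_3(1)\times\Sp^1
\]
both have sector heat trace $(4\pi t)^{-9/2}(1+\beta t)e^{-(1+6\beta)t}$ per unit volume. For a suitable length of the circle, $H_O = H_M$, and in particular all heat invariants of $O$ and $M$ agree. We do not claim that they are isospectral.
\end{example}

\section{Heat invariants and generic metrics}
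\label{sec-Generic}

Example~\ref{ex-Nonpositive} shows that a singular orbifold can have the same heat invariants as a manifold. In this section, we show that this is exceptional. The reason is that the highest derivatives of the metric enter the heat invariants of a manifold quadratically and with a definite sign, while they enter the contribution of a singular stratum linearly.

For a manifold and an integer $k\geq 3$, we use the word \emph{remainder} for a universal linear combination of integrals of complete contractions of tensors
\[
    \nabla^{i_1}\Rm\otimes\cdots\otimes\nabla^{i_p}\Rm,
    \qquad p\geq 3,\quad i_1+\cdots+i_p = 2(k-p).
\]
The leading terms of the heat invariants were computed by Gilkey.

\begin{theorem}[\cite{gilkey}, \cite{bgo}]
\label{thm-Gilkey}
For each $k\geq 3$ there is a constant $\alpha_k > 0$ such that, for every closed Riemannian manifold $M$,
\[
    (-1)^kc_{2k} = \alpha_k\int_M\Big((k^2-k-1)|\nabla^{k-2}\Scal|^2+2|\nabla^{k-2}\Ric|^2\Big)+\text{remainder}.
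\]
\end{theorem}

This formula is the basis of the compactness theorems for isospectral manifolds; see \cite{bpp}. The same kind of induction gives inequalities among the heat invariants themselves.

\begin{proposition}
\label{prop-Inequalities}
There are constants $C_{n,k}$ with the following property. If $M$ is a closed Riemannian $n$-manifold with $|\Rm|\leq K$, then
\begin{equation}
\label{eq-Inequalities}
    (-1)^kc_{2k}\geq -C_{n,k}\sum_{j=0}^{k-1}K^{k-j}|c_{2j}|
    \qquad\text{for all } k\geq 3 .
\end{equation}
\end{proposition}

\begin{proof}
Constants in this proof depend only on $n$ and $k$. Let $E_m = \int_M|\nabla^m\Rm|^2$. Consider a term of a remainder with $p$ factors, and put $m = k-p$. The orders of the factors sum to $2m$, so after integrating by parts we may assume that each is at most $m$. Hamilton's interpolation inequality \cite[Corollary 12.6]{hamilton}, whose constant does not depend on the metric, gives
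\[
    \|\nabla^i\Rm\|_{L^{2m/i}}\leq CK^{1-i/m}E_m^{i/2m}
    \qquad (1\leq i\leq m).
\]
By H\"older's inequality, the term is at most $CK^{k-2-m}E_m$ in absolute value. This bound is immediate when $m = 0$.

The second Bianchi identity and integration by parts give the standard relation
\[
    E_{k-2} = \int_M\Big(4|\nabla^{k-2}\Ric|^2-|\nabla^{k-2}\Scal|^2\Big)+\text{remainder}.
\]
Combining it with Theorem~\ref{thm-Gilkey}, we obtain
\begin{equation}
\label{eq-Coercive}
    (-1)^kc_{2k}\geq c\,E_{k-2}-C\sum_{m=0}^{k-3}K^{k-2-m}E_m .
\end{equation}
Since $c_0 = \vol(M)$, we have $E_0\leq K^2c_0$. Induction using \eqref{eq-Coercive} then yields
\[
    E_m\leq C\sum_{j=0}^{m+2}K^{m+2-j}|c_{2j}| .
\]
Substituting these bounds for $m\leq k-3$ into \eqref{eq-Coercive} and discarding the nonnegative term $c\,E_{k-2}$ gives \eqref{eq-Inequalities}.
\end{proof}

Van den Berg, Gilkey, and Kirsten showed that the heat invariants of a smooth manifold can grow arbitrarily fast \cite{bgk}. At a singular point, we can make one of them large with the sign that \eqref{eq-Inequalities} forbids.

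\begin{proposition}
\label{prop-Perturb}
Let $(O,g)$ be a singular orbifold in which the fixed space of every element of every isotropy group has even codimension. For each $N$, there are an integer $k\geq 3$ and functions $u_\varepsilon\in C^\infty(O)$ such that, as $\varepsilon\to 0^+$, we have $\|u_\varepsilon\|_{C^N}\to 0$,
\[
    c_{2j}(e^{2u_\varepsilon}g)\to c_{2j}(g)\quad\text{for } j < k,
    \qquad\text{and}\qquad
    (-1)^kc_{2k}(e^{2u_\varepsilon}g)\to-\infty .
\]
\end{proposition}

\begin{proof}
Let $d$ be the largest dimension of the fixed space of a nontrivial element of an isotropy group, and let $q = n-d$. Take normal coordinates at a generic point of such a fixed space. We obtain a chart in which the isotropy group $G_0\neq\{1\}$ acts orthogonally on $\R^n = \R^d\times\R^q$, each of its nontrivial elements has fixed space exactly $\R^d\times\{0\}$, and $g_{ab}(0) = \delta_{ab}$. Write $x = (z,y)\in\R^d\times\R^q$.

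Choose an integer $m$ with $2m > d$, so large that $k = m+q/2$ satisfies $k\geq 3$ and $2k > N+n+1$. Let
\[
    \varphi(z,y) = \chi(z)\,\psi(|y|)\,|y|^{2m},
\]
where $\chi$ and $\psi$ are smooth cutoff functions, $\int\chi = 1$, $\psi = 1$ near $0$, and $\varphi$ is supported in the open unit ball. If $d = 0$, we omit $\chi$. The function $\varphi$ is $G_0$-invariant, so for small $\varepsilon > 0$ the formula $u(x) = \delta\varphi(x/\varepsilon)$ defines a smooth function on $O$.

The dilation $x\mapsto\varepsilon x$ pulls $e^{2u}g$ back to $\varepsilon^2e^{2\delta\varphi}g^\varepsilon$, where $g^\varepsilon_{ab}(x) = g_{ab}(\varepsilon x)$. The metrics $g^\varepsilon$ depend smoothly on $\varepsilon$ up to $\varepsilon = 0$, and $g^0$ is Euclidean. By Section~\ref{subsec-HeatInv} and \eqref{eq-Scaling},
\[
    c_j(e^{2u}g)-c_j(g) = \varepsilon^{n-j}\,\Phi_j(\varepsilon,\delta),
\]
where
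\[
    \Phi_j(\varepsilon,\delta) = \frac{1}{|G_0|}\sum_{\gamma\in G_0}\int_{B(0,1)^\gamma}
    \Big(b_j(\gamma,e^{2\delta\varphi}g^\varepsilon)-b_j(\gamma,g^\varepsilon)\Big).
\]
The function $\Phi_j$ is smooth near $(0,0)$ and vanishes when $\delta = 0$. With $L_j = \partial_\delta\Phi_j(0,0)$, we therefore have
\begin{equation}
\label{eq-Change}
    c_j(e^{2u}g)-c_j(g) = \delta\,\varepsilon^{n-j}\big(L_j+O(\varepsilon+|\delta|)\big).
\end{equation}

We claim that $L_{2k} < 0$. As $L_{2k}$ is local, we may compute it on a sphere with a rotationally symmetric metric $g^0$ that contains the Euclidean ball of radius $2$ about a pole. The Laplacian of $e^{2\delta\varphi}g^0$ is
\[
    \Delta_\delta = e^{-2\delta\varphi}\big(\Delta-(n-2)\delta\,\nabla\varphi\cdot\nabla\big).
\]
Now $2\nabla\varphi\cdot\nabla = (\Delta\varphi)-[\Delta,\varphi]$, and the commutator has trace zero against $\gamma e^{-t\Delta}$. Duhamel's formula thus gives
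\begin{equation}
\label{eq-Variation}
\begin{split}
    \frac{d}{d\delta}\Big|_{\delta=0}\Tr(\gamma e^{-t\Delta_\delta})
    ={}& -2t\,\frac{d}{dt}\Tr(\varphi\gamma e^{-t\Delta}) \\
    &+\frac{n-2}{2}\,t\,\Tr\big((\Delta\varphi)\gamma e^{-t\Delta}\big).
\end{split}
\end{equation}
The analogous formula holds at each value of $\delta$, with small time expansions that are locally uniform in $\delta$. It follows that the average of \eqref{eq-Variation} over $\gamma\in G_0$ has the expansion $(4\pi t)^{-n/2}\sum_jL_jt^{j/2}$.

On the right side of \eqref{eq-Variation}, we may replace the heat kernel by the Euclidean one, up to an error that vanishes to all orders as $t\to 0^+$. The element $\gamma = 1$ then contributes only to $L_0$. For $\gamma\neq 1$, set
\[
    A_\gamma(s) = (4\pi)^{-n/2}\int_{\R^q}|y|^{2s}e^{-|y-\gamma y|^2/4}\,dy > 0 .
\]
Near $y = 0$, we have
\[
    \int\varphi\,dz = |y|^{2m},
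    \qquad
    \int\Delta\varphi\,dz = -2m(2m+q-2)|y|^{2m-2}.
\]
So, up to an error of the same kind, the right side of \eqref{eq-Variation} equals
\[
    -\Big((2m-d)A_\gamma(m)+(n-2)m(2m+q-2)A_\gamma(m-1)\Big)\,t^{m-d/2}.
\]
This coefficient is negative, and $m-d/2 = k-n/2$. The claim follows.

Finally, let $u_\varepsilon$ be the function $u$ with $\delta = (-1)^k\varepsilon^{2k-n-1}$. Its $C^N$ norm is $O(\varepsilon^{2k-n-1-N})$, which tends to $0$. By \eqref{eq-Change}, the change in $c_{2j}$ is $O(\varepsilon)$ for $j < k$, while the change in $(-1)^kc_{2k}$ is $\varepsilon^{-1}(L_{2k}+o(1))$, which tends to $-\infty$.
\end{proof}

We give the space of smooth Riemannian metrics on $O$, and each conformal class in it, the $C^\infty$ topology. These are Baire spaces.

\begin{theorem}
\label{thm-Generic}
Let $O$ be a closed orbifold with nonempty singular set. There is a dense $G_\delta$ set of smooth metrics $g$ on $O$ such that no closed Riemannian manifold has the same heat trace expansion as $(O,g)$. In particular, for these metrics $(O,g)$ is not isospectral to any manifold. The same holds within each conformal class.
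\end{theorem}

\begin{proof}
Suppose first that some element of an isotropy group has a fixed space of odd codimension, and let $q$ be the least such codimension. Then $c_q(g) > 0$ for every $g$ by Section~\ref{subsec-HeatInv}, so every metric has the stated property. This is the case treated in \cite[Theorem 5.1]{dggw}.

Otherwise, for each positive integer $K$, let $\mathcal{U}_K$ be the set of metrics on $O$ whose heat invariants violate \eqref{eq-Inequalities} for at least one $k\geq 3$. It is open because the $c_j$ are continuous. By Proposition~\ref{prop-Perturb}, it is dense in each conformal class, and hence in the space of all metrics. Therefore $\bigcap_K\mathcal{U}_K$ is a dense $G_\delta$ in either space. A manifold with the same heat trace expansion as $(O,g)$ has dimension $n$ and satisfies $|\Rm|\leq K$ for some integer $K$. Proposition~\ref{prop-Inequalities} then shows that $g\notin\mathcal{U}_K$.
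\end{proof}

\begin{remark}
Theorem~\ref{thm-Generic} applies to bad orbifolds as well as good ones, and it places no genericity or other condition on the manifold. It does not imply Theorem~\ref{thm-Main}, because the analytic metrics form a meager subset of the smooth ones.
\end{remark}

\end{document}
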